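\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Upper and lower bounds for symmetric primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two odd primes $p,q$ form a \emph{symmetric pair} if $p-q$ divides $p-1$. Let $S(x)$ count the primes up to $x$ that lie in such a pair. Banks, Pollack and Pomerance showed that $S(x)\le\pi(x)(\log x)^{-\eta}(\log\log x)^{O(1)}$, where $\eta=0.086\ldots$, and indicated a lower bound of order $\pi(x)(\log x)^{-49}$. We prove that for large $x$,
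$$
\frac{\pi(x)}{(\log x)^{2.1}}\le S(x)\ll\frac{\pi(x)}{(\log x)^\eta\sqrt{\log\log x}}.
$$
Under a uniform version of the prime triples conjecture, the upper bound is the true order of magnitude. The lower bound comes from the expansion of a divisibility graph and uses nothing about small gaps between primes.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct odd primes $p$ and $q$ form a \emph{symmetric pair} when
$$\gcd(p-1,q-1)=|p-q|,$$
or equivalently when $p-q$ divides $p-1$. A prime lying in such a pair is \emph{symmetric}, and every other prime is \emph{asymmetric}. We write $S(x)$ for the number of symmetric primes up to $x$. The notion is due to Fletcher, Lindgren and Pomerance \cite{FLP}. They found that these are the pairs for which the diagonal in Eisenstein's proof of quadratic reciprocity splits the lattice points of the rectangle evenly.

It is proved in \cite{FLP} that $S(x)\ll\pi(x)/(\log x)^{0.027}$, and a heuristic argument is given for
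\begin{equation}\label{conj}
S(x)=\frac{\pi(x)}{(\log x)^{\eta+o(1)}},\qquad
\eta:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.
\end{equation}
Banks, Pollack and Pomerance \cite{BPP} established the upper bound here, in the form $S(x)\le\pi(x)(\log x)^{-\eta}(\log\log x)^{O(1)}$. Our first theorem replaces their unspecified power of $\log\log x$ by a negative one.

\begin{theorem}\label{thm:upper}
For all large $x$, we have
$$
S(x)\ll\frac{\pi(x)}{(\log x)^\eta\sqrt{\log\log x}}.
$$
\end{theorem}

The proof divides the primes according to the number of prime factors of $p-1$, as in \cite{BPP}, but loses only constant factors. Related estimates for sifted sets are due to Ford \cite{F2} and Fan \cite{Fan}. The same function of $x$ governs Ford's count \cite{F1} of the integers divisible by a large shifted prime.

Much less has been known from below. The infinitude of the symmetric primes was first proved in \cite{BPP}, using the Maynard--Tao theorem, and it is remarked there that the argument could be developed to give $S(x)\gg\pi(x)/(\log x)^{49}$. That exponent is tied to the size of the tuples needed to capture two primes. As far as we know, this size is still several dozen after the recent advances on bounded gaps \cite{OA2,St}. A different method gives much more.

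\begin{theorem}\label{thm:lower}
For all large $x$, we have
$$
S(x)\ge\frac{\pi(x)}{(\log x)^{2.1}}.
$$
\end{theorem}

Writing $p=n+1$, we look for edges in the graph that joins $n$ to $n+d$ when $d\mid n$. We keep only those $n$ that have about five times the usual number of prime factors in a range reaching almost to $\exp(\sqrt{\log x})$, and for which $n+1$ has no prime factor in that range. On these vertices the degree is so large that an eigenvalue bound forces edges between shifted primes.

Such graphs go back to Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} and Tao \cite{T}. Their eigenvalues were bounded by the trace method by Helfgott and Radziwi\l\l\ \cite{HR} and by Pilatte \cite{Pi}. The closest earlier work is the paper \cite{OA} of OpenAI on weighted dilation graphs; see also Lichtman \cite{Li}. From \cite{OA} we take four ideas: passing to integers with unusually many prime factors, comparing with an operator on independently chosen primes, estimating that operator through the symmetry of its variables, and keeping a memory of the primes met earlier in a walk. We need explicit exponents and a sieve condition on the vertices, so we prove our eigenvalue bound from the beginning. The main step is an inequality for polynomials of low degree (Lemma~\ref{lem:indep}), which takes the place of an enumeration of closed walks.

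Theorem~\ref{thm:lower} falls short of \eqref{conj}, which remains open. However, a weak but uniform version of the Hardy--Littlewood conjecture for triples implies \eqref{conj}, and shows that Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:cond}
Suppose that there is an $\alpha>0$ with the following property. For large $x$, uniformly over multiples $A,B$ of $6$ with $0<A<B\le x^\alpha$, there are $\gg x/(A(\log x)^3)$ primes $r\le x/A$ for which $Ar+1$ and $Br+1$ are prime. Then
$$
S(x)\asymp\frac{\pi(x)}{(\log x)^\eta\sqrt{\log\log x}}.
$$
\end{theorem}

Theorem~\ref{thm:upper} is proved in Section 2, Theorem~\ref{thm:lower} in Sections 3 and 4, and Theorem~\ref{thm:cond} in Section 5. Section 6 contains some open problems. Throughout, $x$ is large, $L=\log x$, $\ell=\log L$, and $\e(\beta)=e^{2\pi i\beta}$.

\section{The proof of Theorem \ref{thm:upper}}

Let $\Omega(n)$ be the number of prime factors of $n$, with multiplicity, and let $P^+(n)$ and $P^-(n)$ be the largest and the least of them. Put
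$$g(n)=(n/\varphi(n))^3,\qquad\rho=1/\log2,\qquad k=\lfloor\rho\ell\rfloor.$$
Then
\begin{equation}\label{eq:k}
2^k\asymp L,\qquad\rho^{-k}L^\rho\asymp L^{1-\eta}.
\end{equation}

We use Brun's sieve \cite[Theorem 2.2]{HaRi} in the following form. Take $s\le3$ linear forms $A_ib+B_i$ with $A_i\ge1$, and suppose that
$E=\prod_iA_iB_i\prod_{i<j}(A_iB_j-A_jB_i)$ is nonzero. If $x^{1/3}\le y\le x$ and $20\le v\le\ell^2$, then
\begin{equation}\label{eq:brun}
\#\{b\le y:\ P^-(b)>x^{1/v},\ \text{all }A_ib+B_i\text{ prime}\}\ll g(|E|)\frac{vy}{L^{s+1}}.
\end{equation}

Following Erd\H os and Shiu \cite{Sh}, we factor each $n\in[x^{1/4},x]$ as $n=ab$. Here $a$ is obtained by multiplying the prime factors of $n$ in increasing order for as long as the product stays at most $x^{1/10}$. Let $v\ge20$ be the least integer with $P^-(b)>x^{1/v}$. Then $\Omega(b)<v$ and $a\in\cA_v$, where $\cA_{20}$ consists of all $a\le x$, and
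$$
\cA_v=\{a\le x:\ a>x^{1/20},\ P^+(a)\le x^{1/(v-1)}\}\qquad(v>20).
$$

\begin{lemma}\label{lem:local}
Fix $0<\tau<2$. Uniformly for $20\le v\le\ell^2$ and $j\ge0$,
$$
\sum_{a\in\cA_v,\ \Omega(a)=j}\frac{g(a)}a\ll\frac{e^{-v}\tau^{-j}L^\tau}{\sqrt\ell}.
$$
\end{lemma}

\begin{proof}
Put $Y=x^{1/(v-1)}$ and $\sigma=20v/L$ if $v>20$, and put $Y=x$ and $\sigma=0$ if $v=20$. By Rankin's trick, the sum is $\ll e^{-v}$ times the coefficient of $\zeta^j$ in
$$\prod_{p\le Y}\Big(1+g(p)\sum_{i\ge1}\zeta^ip^{i(\sigma-1)}\Big).$$
On the circle $|\zeta|=\tau$ this product is $\ll\exp(\Lambda\operatorname{Re}\zeta)$, where $\Lambda=\sum_{p\le Y}p^{\sigma-1}=\log\log Y+O(1)$. Cauchy's formula bounds the coefficient by $O(\tau^{-j}e^{\tau\Lambda}\Lambda^{-1/2})$, and $\ell/2\le\Lambda\le\ell+O(1)$.
\end{proof}

\begin{lemma}\label{lem:sing}
Fix $0<\tau<1$ and $B>0$. If $u,u'$ are coprime integers with $1\le u\le x$ and $|u'|\le x$, then
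$$
\sum_{c\le x,\ uc+u'\ne0}\frac{\tau^{\Omega(c)}}c\,g(|uc+u'|)^B\ll L^\tau.
$$
\end{lemma}

\begin{proof}
Let $Q=\exp(\ell^2)$. The terms with $c\le Q^2$ contribute $\ell^{O(1)}$. Write $g(n)^B=\sum_{q\mid n}f(q)$, where $f\ge0$ is multiplicative, supported on squarefree numbers, and $f(p)\ll1/p$. For $n\le2x^2$, the divisors $q>Q$ contribute at most
$$Q^{-1/\ell}\prod_{p\mid n}\big(1+f(p)p^{1/\ell}\big)\le L^{-1}\ell^{O(1)}\ll1.$$
For squarefree $q\le Q$, the condition $q\mid uc+u'$ puts $c$ in at most one class modulo $q$. Shiu's theorem \cite{Sh} states that the sum of $\tau^{\Omega(c)}$ over $c\le y$ in a reduced class modulo $q'\le\sqrt y$ is $\ll y(\log y)^{\tau-1}/\varphi(q')$. After dividing out $\gcd(c,q)$, it shows that the sum of $\tau^{\Omega(c)}/c$ over our class, for $Q^2<c\le x$, is $\ll L^\tau/\varphi(q)$. Since $\sum f(q)/\varphi(q)$ converges, the lemma follows.
\end{proof}

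We now count the symmetric primes $p\in(\sqrt x+1,x]$. By Rankin's trick, only $O(xLe^{-\ell^2/20})$ integers up to $x$ have a divisor in some $\cA_v$ with $v>\ell^2$. So we may assume that $v\le\ell^2$ in all factorizations below.

Suppose first that $\Omega(p-1)>k$. Factor $p-1=ab$, so that $\Omega(a)>k-v$. By \eqref{eq:brun}, Lemma~\ref{lem:local} with $\tau=\rho$, and \eqref{eq:k}, the number of such primes is
$$
\ll\frac x{L^2}\sum_{v}ve^{-v}\sum_{j>k-v}\frac{\rho^{-j}L^\rho}{\sqrt\ell}\ll\frac x{L^{1+\eta}\sqrt\ell},
$$
because $1<\rho<e$.

Suppose next that $\Omega(p-1)\le k$. Since $p$ is symmetric, we can write $p=dm+1$ with $p\pm d$ an odd prime for some choice of sign. Let $c$ be the smaller of $d$ and $m$, and factor the larger as $ab$. Then $cab+1$ is prime, and so is one of $cab+1\pm c$ and $(c\pm1)ab+1$. The minus sign cannot occur when $c=1$. As $ac\le x^{3/5}$, the estimate \eqref{eq:brun} leaves
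$$\ll\frac{vx}{acL^3}\,g(a)g(c)g(c\pm1)$$
choices of $b$. We sum over $a$ with $\Omega(a)\le k-\Omega(c)$, using Lemma~\ref{lem:local} with $\tau=\rho/2<1$, and then over $v$. The number of primes in this case is
$$
\ll\frac x{L^3}\cdot\frac{\tau^{-k}L^\tau}{\sqrt\ell}\sum_\pm\sum_{c\le x,\ c\pm1\ne0}\frac{\tau^{\Omega(c)}g(c)g(c\pm1)}c
\ll\frac x{L^3}\cdot\frac{2^k\rho^{-k}L^\rho}{\sqrt\ell},
$$
by Cauchy's inequality and Lemma~\ref{lem:sing}. By \eqref{eq:k} this is again $O(xL^{-1-\eta}\ell^{-1/2})$, and the theorem is proved.

\section{The proof of Theorem \ref{thm:lower}}

\subsection{The graph}
Put $\eps=10^{-4}$, $y=\exp(L^\eps)$ and $z=\exp(L^{1/2-\eps})$. Let $\cP$ be the set of primes in $(y,z]$, and set
$$
V=\sum_{p\in\cP}\frac1{p-1}=0.4998\,\ell+o(1),\qquad
\vartheta=\prod_{p\in\cP}\Big(1-\frac1p\Big)\sim e^{-V}.
$$
Define
$$J=2\lfloor1.51V\rfloor,\quad U=\lfloor2.07V\rfloor,\quad K=J+U,\quad N=\lfloor\sqrt L\rfloor,$$
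$$
\pi_j=\frac{\vartheta V^j}{j!},\qquad
\gamma_j=\binom Jj\Big/\binom Kj,\qquad
\Delta=\binom KJ\vartheta\pi_U,\qquad
\lambda=\Delta e^{-1.001V}.
$$
By Stirling's formula, the logarithms of $\Delta$, $\gamma_{J/2}$, $\pi_K$ and $\pi_U$, divided by $V$, tend to $2.0029\ldots$, $-1.0014\ldots$, $-4.1928\ldots$ and $-0.4360\ldots$, respectively. Hence $2^K\le L^2$, $\pi_U\ge1/L$, and
\begin{equation}\label{eq:num}
J^2\gamma_{J/2}\Delta+\sqrt\Delta+N\ll\lambda,\qquad
\lambda=o\Big(\frac\Delta{\vartheta L}\Big),\qquad
L^{-2.1}=o(\pi_K).
\end{equation}
We will also need the trivial bound
\begin{equation}\label{eq:class}
\sum_{p'\in\cP,\ p'\equiv a\bmod p}\frac1{p'}\ll\frac Ly\qquad(p\in\cP).
\end{equation}

Let $\cD_j$ be the set of products of $j$ distinct primes from $\cP$, and let $P(n)$ be the product of the primes in $\cP$ that divide $n$. In Sections 3 and 4 the letter $d$ always denotes an element of $\cD_J$. Call $A\in\cD_K$ \emph{regular} if no three of its divisors in $\cD_J$ lie in the same nonzero class modulo a prime of $\cP$.

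\begin{lemma}\label{lem:reg}
The sum of $1/A$ over the irregular $A\in\cD_K$ is $O(y^{-1/2})$.
\end{lemma}

\begin{proof}
View $A$ as a list of $K$ primes, and suppose that $d_1\equiv d_2\equiv d_3\not\equiv0\pmod p$. There are at most $8^K$ choices for the positions that make up the $d_i$. After renumbering, some prime $p'$ of the list divides $d_3$ alone, or divides $d_1$ and $d_2$ but not $d_3$. Fix the other primes. Then $p$ divides $d_1-d_2$ or $(d_1-d_2)/p'$, respectively, which is a nonzero integer independent of $p'$. This leaves at most $L$ choices for $p$, and each confines $p'$ to one class modulo $p$. By \eqref{eq:class}, the sum is $\ll(8V)^KL^2/y$.
\end{proof}

Our vertex set is
$$\cV=\{n\in\Z:\ P(n)\text{ is a regular element of }\cD_K,\ P(n+1)=1\}.$$
Choose a smooth function $\psi$ with $0\le\psi\le1$, supported on $[y,z]$ and equal to $1$ on $[y^e,z^{1/e}]$, whose derivatives of each order with respect to $\log\log u$ are bounded. For $d\in\cD_J$ we write $\psi(d)$ for $\prod_{p\mid d}\psi(p)$. Put
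$$\Psi(\beta)=\sum_{p\in\cP}\frac{\psi(p)}p\,\e(\beta p).$$
A \emph{kernel} is a real function $\kappa$, supported on the even integers in $(0,y)$, such that
\begin{enumerate}
\item[(i)] $\sum_t|\kappa(t)|\ll1$, and $|\kappa(t)|\le L^{-10}$ for all $t$ but one, say $t_0$;
\item[(ii)] $|\sum_t\kappa(t)\Psi(\beta t)|\le L^{-10}$ for all real $\beta$.
\end{enumerate}
Given a kernel, define a matrix $R$ on $\ell^2(\Z)$ by
$$
R(n,n+dt)=\psi(d)\kappa(t)\qquad\text{if }n,\,n+dt\in\cV,\quad d\mid P(n),\quad0<t<y,
$$
all other entries being zero. The product $dt$ determines $d$ and $t$, and it is less than $z^K$. The absolute row and column sums of $R$ are $O(2^K)$.

\begin{proposition}\label{prop:main}
If $f,f'$ are real, bounded by $1$ and supported on $(x,2x]$, then
$$|\langle f,Rf'\rangle|\ll\lambda\|f\|_2\|f'\|_2+x/y.$$
\end{proposition}

The proof is in Section 4. To see why this should suffice, note that a typical vertex has about $\Delta$ neighbors of the form $n+dt_0$, and that the shifted primes fill a proportion of about $1/(\vartheta L)$ of the vertices. By \eqref{eq:num}, the error in the proposition is smaller than the expected number of edges between them.

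\subsection{A kernel}
Put $Q=L^{100}$ and $T_0=\lceil\exp(L^{\eps/4})\rceil$. We use the standard estimates for exponential sums over primes. Fix coprime integers $M\ge1$ and $b$, and let $T_0\le X\le x$. Suppose that $\beta=a/q+\theta$ with $\gcd(a,q)=1$, $q\le Q$ and $|\theta|\le1/(2Q^2)$. Then
\begin{equation}\label{eq:vino}
\sum_{p=Mu+b\le X}\e(\beta u)\log p=\frac{\mathfrak c}{\varphi(M)}\int_0^X\e\Big(\frac{\theta(v-b)}M\Big)\,dv+O_{M,b}\Big(\frac X{L^{30}}\Big).
\end{equation}
Here $\mathfrak c=0$ if $\gcd(q,M)>1$, and otherwise $\mathfrak c=\e(-ab\overline M/q)\mu(q)/\varphi(q)$, where $\overline M$ is the inverse of $M$ modulo $q$. If $\beta$ is not of this form, then \eqref{eq:vino} holds without the main term. These statements follow from the Siegel--Walfisz theorem when $|\theta|\le Q/X$, and from Vinogradov's estimate in all other cases; see \cite[Chapters 25 and 26]{D}.

Let $s=40/\eps$, and let $T$ be an integer with $T_0\le T\le\exp(L^{\eps/2})$. For $1\le\nu\le s$, let $\mu_\nu$ be the probability measure on the primes $t\in(T^\nu,2T^\nu]$ with mass proportional to $\log t$. The $j$th moment of $\log t/\log T$ under $\mu_\nu$ is $\nu^j+o(1)$. Since a Vandermonde matrix is invertible, there are real numbers $c_\nu\ll1$ such that $\kappa_0=\one_{\{1\}}-\sum_\nu c_\nu\mu_\nu$ satisfies
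\begin{equation}\label{eq:mom}
\sum_t\kappa_0(t)(\log t)^j=0\qquad(0\le j<s).
\end{equation}
In particular, $\sum_\nu c_\nu=1$.

\begin{lemma}\label{lem:kernel}
For any fixed even $t_0>0$, the function supported on the multiples of $t_0$ and given by $\kappa(t_0t)=\kappa_0(t)$ is a kernel.
\end{lemma}

\begin{proof}
Only (ii) needs proof, and it is enough to prove it for $\kappa_0$. Every $t$ in the support of $\kappa_0$ is $1$ or a prime exceeding $Q$, and $t=y^{o(1)}$. Call $\beta$ \emph{major} if $\beta=a/q+\theta$ with $\gcd(a,q)=1$, $q\le Q$ and $|\theta|\le y^{-1/2}$.

Suppose that $\beta$ is major, and put $\psi_1(v)=\psi(e^v)/v$. By \eqref{eq:vino} with $M=1$, $b=0$, and partial summation,
$$
\Psi(\beta t)=\frac{\mu(q)}{\varphi(q)}\int\psi_1(v-\log t)\,\e(\theta e^v)\,dv+O(L^{-20})
$$
for each such $t$. Now $\int|\psi_1^{(s)}|\ll(\log y)^{-s}$. So Taylor's theorem and \eqref{eq:mom} give
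$$\sum_t\kappa_0(t)\Psi(\beta t)\ll(\log T/\log y)^s+L^{-20}\ll L^{-20}.$$

If $\beta$ is not major, then \eqref{eq:vino} gives $\Psi(\beta)\ll L^{-20}$. Moreover, $\beta t$ is major for at most one prime $t$ in the support. Indeed, two such primes $t,t'$ would put $\beta$ within $y^{-1/2}$ of fractions $a/(qt)$ and $a'/(q't')$. These fractions would be equal, with reduced denominator dividing $q$, so $\beta$ would be major. A single prime $t$ contributes $O(L^2/T)$, and (ii) follows.
\end{proof}

\subsection{Finding a symmetric pair}
Let $h$ be an absolute constant, to be chosen shortly. By a lemma of Heath-Brown \cite{HB}, which is also the starting point of the construction in \cite{BPP}, there are positive integers $a_1<\dots<a_h$ with $\gcd(a_i,a_j)=a_j-a_i$ for all $i<j$. Let $w\ge a_h+5$ be another constant, and put
$$W=\prod_{p\le w}p,\qquad M=W^2a_1\cdots a_h.$$
In this subsection, implied constants are independent of $w$ unless a subscript shows otherwise, and $o(\cdot)$ refers to $x\to\infty$ with $w$ fixed.

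Put $X=\pi_Kx/L$. By \eqref{eq:num}, it suffices to show that $S(2x+1)\gg X$. Suppose instead that $S(2x+1)=o(X)$ along some sequence of $x$. Let
$$
\cB_i=\{n\in\cV\cap(x,2x]:\ n\equiv Wa_i\bmod M,\ \ n+1\text{ is an asymmetric prime}\}.
$$
For $d\in\cD_J$, let $n_{i,d}\in[0,dM)$ be the multiple of $d$ that is congruent to $Wa_i$ modulo $M$, and put $f_{i,d}(u)=\one_{\cB_i}(n_{i,d}+dMu)$. Finally, set
$$
\delta=\frac{M\pi_U}{\varphi(M)L},\qquad Y=\sum_d\psi(d)\frac x{dM},\qquad Z=\delta^2Y.
$$
Since $\Psi(0)=V+O(1)$, we have $Y\asymp_wxV^J/J!$, and hence
\begin{equation}\label{eq:Z}
\delta Y\asymp_w\binom KJX,\qquad Z\asymp_w\frac{\Delta X}{\vartheta L}.
\end{equation}

We need two sieve estimates. For $A\in\cD_K$, consider the $n\in(x,2x]$ with $n\equiv Wa_i\pmod M$, $P(n)=A$ and $n+1$ prime. Both $A$ and $z$ are $x^{o(1)}$. So the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem show that their number is
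$$(1+o(1))\frac{\vartheta x}{\varphi(M)\varphi(A)L}+r_A,\qquad\text{where }\sum_A|r_A|\ll_w\frac x{L^{10}}.$$
By Lemma~\ref{lem:reg} and our assumption, only $o(X)$ of all these $n$ lie outside $\cB_i$, and each has $\binom KJ$ divisors $d$. Therefore
\begin{equation}\label{eq:mean}
\#\cB_i\ll X,\qquad\sum_d\psi(d)\sum_uf_{i,d}(u)=(1+o(1))\delta Y.
\end{equation}

The second estimate is that, with an absolute constant,
\begin{equation}\label{eq:pair}
\sum_{u'}f_{i,d}(u')f_{i,d}(u'+u)\ll\delta^2\frac x{dM}\cdot\frac u{\varphi(u)}\qquad(0<u<y).
\end{equation}
To see this, fix $P(n)=da$ and $P(n+dMu)=da'$. Then $a,a'\in\cD_U$ are coprime, and $n$ lies in one class modulo $Mdaa'$. For primes $p\le x^{1/10}$ not dividing this modulus, we sift out the classes $-1$ and $-1-dMu$. If $p\in\cP$, we also sift out $0$ and $-dMu$. These classes are distinct unless $p\mid u$, or $p$ is one of the at most $L$ primes of $\cP$ dividing $(dMu)^2-1$. Brun's sieve gives the bound
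$$\ll\frac x{Mdaa'}\Big(\frac{M\vartheta}{\varphi(M)L}\Big)^2\frac u{\varphi(u)},$$
and summing over $a$ and $a'$ proves \eqref{eq:pair}.

We now use Fourier analysis in the manner of Green's $W$-trick \cite{G}. Let $\hat f(\beta)=\sum_uf(u)\e(\beta u)$, and let $\sigma$ be the measure on $\mathbb R/\Z$ with density $\sum_{i,d}\psi(d)|\hat f_{i,d}(\beta)|^2$. By \eqref{eq:mean}, its total mass is $O(hL^2Z)$. Put $\cF_H(\beta)=|H^{-1}\sum_{u\le H}\e(\beta u)|^2$. Expanding the square and using \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:fejer}
\int\cF_H(r\beta)\,d\sigma(\beta)\le C_0hZ\frac r{\varphi(r)}
\end{equation}
for positive integers $r,H$ with $H\ge L^{10}$ and $rH<y$. The constant $C_0$ is absolute, and we now fix $h\ge C_0+2$.

Let $\fM_q$ be the set of $\beta$ within $T_0^{-1/2}$ of a reduced fraction with denominator $q$. Take $H=\lceil L^{10}\rceil$ in \eqref{eq:fejer}. If $r\le T_0^{1/4}$ and $q\mid r$, then $\cF_H(r\beta)\ge1/2$ on $\fM_q$. Thus
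$$\sum_{q\mid r,\ q\le Q}\sigma(\fM_q)\ll Z\frac r{\varphi(r)},$$
and in particular $\sigma(\fM_1)\ll Z$. Split the integers $q\le Q$ in $(2^v,2^{v+1}]$ into $O(2^v/v^3)$ sets of size at most $v^3$, and let $r$ be the product of one such set. Then $\log r\ll v^4\ll\ell^4$, and both $r/\varphi(r)$ and $q/\varphi(q)$ are $O(\log v)$. Hence
\begin{equation}\label{eq:tail}
\sum_{w<q\le Q}\frac{\sigma(\fM_q)}{\varphi(q)}\ll Z\sum_{2^{v+1}>w}\frac{(\log v)^2}{v^3}\ll\frac Z{\log w}.
\end{equation}

There are $\gg\ell$ numbers $T=T_0^{(2s+2)^v}$, with $v\ge0$ an integer, below $\exp(L^{\eps/2})$. The corresponding sets $\{T^{-s-1}<|\beta|\le T^{-1/2}\}$ are disjoint subsets of $\fM_1$. So we can fix such a $T$ with
\begin{equation}\label{eq:annulus}
\sigma\{T^{-s-1}<|\beta|\le T^{-1/2}\}=o(Z).
\end{equation}
Put
$$C_{ij}=\sum_d\psi(d)\int_0^1\hat f_{i,d}\,\overline{\hat f_{j,d}}\,\cF_T\,d\beta.$$
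These numbers are real, and $C_{ij}=C_{ji}$. By Parseval's identity,
$$
\sum_{i,j}C_{ij}=\sum_d\psi(d)\sum_u\Big(\frac1T\sum_{u'\le T}\sum_if_{i,d}(u-u')\Big)^2.
$$
Only $(1+o(1))x/(dM)$ values of $u$ contribute. So Cauchy's inequality and \eqref{eq:mean} give $\sum_{i,j}C_{ij}\ge(1+o(1))h^2Z$. On the other hand, $\sum_iC_{ii}\le C_0hZ$ by \eqref{eq:fejer}. Hence there are $i<j$ with
\begin{equation}\label{eq:Cij}
C_{ij}\ge Z/h.
\end{equation}

Put $t_0=W(a_j-a_i)$ and $M'=M/t_0$. Then $t_0$ divides every element of $\cB_i\cup\cB_j$, and the primes dividing $M'$ are exactly those up to $w$. Let
$$
\Gamma(t)=\sum_d\psi(d)\,\#\{n\in\cB_i:\ d\mid n,\ n+dt_0t\in\cB_j\}.
$$
An $n$ counted in $\Gamma(1)$ would be a multiple of $dt_0$, so that $n+1$ and $n+dt_0+1$ would form a symmetric pair. Thus $\Gamma(1)=0$. Apply Proposition~\ref{prop:main} to $\one_{\cB_i}$ and $\one_{\cB_j}$, with the kernel of Lemma~\ref{lem:kernel}. By \eqref{eq:num}, \eqref{eq:Z} and \eqref{eq:mean}, it gives
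\begin{equation}\label{eq:small}
\sum_\nu c_\nu\sum_t\mu_\nu(t)\Gamma(t)=o(Z).
\end{equation}

We evaluate the left side in a second way. Put $b_d=(n_{j,d}-n_{i,d})/(dt_0)$. This is an integer with $|b_d|<M'$ and $db_d\equiv1\pmod{M'}$. If $n=n_{i,d}+dMu$ and $n+dt_0t=n_{j,d}+dMu'$, then $t=M'(u'-u)+b_d$. Therefore
$$
\varphi(M')\sum_t\mu_\nu(t)\Gamma(t)=\sum_d\psi(d)\int_0^1\hat f_{i,d}\,\overline{\hat f_{j,d}}\,\Theta_{d,\nu}\,d\beta,
$$
where $\Theta_{d,\nu}(\beta)=\varphi(M')\sum_u\mu_\nu(M'u+b_d)\e(\beta u)$. By \eqref{eq:vino}, the difference $\Theta_{d,\nu}-\cF_T$ is
\begin{itemize}
\item $O(1)$ on the set in \eqref{eq:annulus};
\item $O(1/\varphi(q))$ on $\fM_q$, for $w<q\le Q$;
\item $O_w(L^{-20})$ everywhere else.
\end{itemize}
For the last case, note that both functions are close to $1$ when $|\beta|\le T^{-s-1}$, and that $\mathfrak c=0$ when $1<q\le w$. Now \eqref{eq:tail} and \eqref{eq:annulus} give
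$$
\varphi(M')\sum_t\mu_\nu(t)\Gamma(t)=C_{ij}+O(Z/\log w)+o(Z).
$$
Since $\sum c_\nu=1$ and $c_\nu\ll1$, it follows from \eqref{eq:small} that $C_{ij}\ll Z/\log w$. This contradicts \eqref{eq:Cij} when $w$ is large enough. Theorem~\ref{thm:lower} is thus reduced to Proposition~\ref{prop:main}.

\section{The proof of Proposition \ref{prop:main}}

A \emph{coordinate} is a pair $(p,r)$ with $p\in\cP$ and $r\in\Z/p\Z$. A \emph{configuration} $\xi$ assigns a value $\xi_{p,r}\in\{0,1\}$ to each coordinate. For $b\in\Z$, let $P_\xi(b)$ be the product of the $p\in\cP$ with $\xi_{p,b}=1$. Define $\cV_\xi$ and $R_\xi$ like $\cV$ and $R$, with $P_\xi$ in place of $P$.

We consider two laws for $\xi$. Under the \emph{arithmetic law}, $n$ is uniform modulo $\prod_{p\in\cP}p$, and $\xi_{p,r}=1$ exactly when $p\mid n+r$. Then $R_\xi(b,b')=R(n+b,n+b')$. Under the \emph{independent law}, the $\xi_{p,r}$ are independent and have mean $1/p$.

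Let $F=(F_b)_{b\in\Z}$ be a family of real functions of $\xi$, finitely many of them nonzero. We put $\|F\|^2=\sum_b\E F_b^2$, and say that $F$ has \emph{low degree} if each $F_b$ is a polynomial of degree at most $N$ in the $\xi_{p,r}$.

\begin{lemma}\label{lem:indep}
Under the independent law, if $F$ and $G$ have low degree, then
\begin{equation}\label{eq:low}
\Big|\E\sum_{b,b'}F_bR_\xi(b,b')G_{b'}\Big|\ll\lambda\|F\|\|G\|.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\|F\|=\|G\|=1$. Multiply $F_b$ and $G_b$ by the indicator of $b\in\cV_\xi$; this does not change the sum. Let $X_b$ be the set of coordinates $(p,b)$ and $(p,b+1)$ with $p\in\cP$, and let $X_{b,d}$ be the subset with $p\nmid d$. For a set $Y$ of coordinates, let $E_Y$ be the operator that averages over them. These operators are commuting orthogonal projections.

For a set $\mm$ of coordinates, let $\chi_\mm$ be the product over $\mm$ of the variables $\xi_{p,r}-1/p$, each normalized to have variance $1$. Let $I_{b,A}$ be the indicator of the event $P_\xi(b)=A$, $P_\xi(b+1)=1$. Its mean is $\varpi(A)=\vartheta^2/\varphi(A)$. We have an orthogonal expansion
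$$
F_b=\sum_{A,\mm}F(b,A,\mm)I_{b,A}\chi_\mm,\qquad
\sum_{b,A,\mm}\varpi(A)F(b,A,\mm)^2\le1,
$$
in which $F(b,A,\mm)=0$ unless $A\in\cD_K$ is regular, $\#\mm\le N$ and $\mm\cap X_b=\emptyset$. Let $F_{b,d}$ be the part with $d\mid A$, so that $\sum_{b,d}\|F_{b,d}\|^2\le\binom KJ$. We use the same notation for $G$.

Say that the term $(b,A,\mm)$ \emph{touches} $Y$ if $Y$ contains one of the at most $2N$ coordinates in $\mm\cup\{(p,b):p\mid A\}$. Suppose that $Y\subset X_{b''}$, where $b''-b$ is even and $0<|b''-b|<z^K$. Then
\begin{equation}\label{eq:touch}
\|(1-E_Y)F_{b,d}\|^2\ll\sum_{\substack{A,\mm:\ d\mid A\\(b,A,\mm)\text{ touches }Y}}\varpi(A)F(b,A,\mm)^2+\frac Ly\|F_{b,d}\|^2.
\end{equation}
Indeed, a prime occurring in $Y\cap X_b$ divides $(b''-b)^3-(b''-b)$, so $\#(Y\cap X_b)\le L$. The sum of the terms that do not touch $Y$ is a function independent of $Y$, multiplied by the indicator that $\xi$ vanishes on $Y\cap X_b$. That event has probability at least $1-L/y$, which proves \eqref{eq:touch}.

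The sum in \eqref{eq:low} equals $\sum_{b,d,t}\psi(d)\kappa(t)\langle F_{b,d},G_{c,d}\rangle$, where $c=b+dt$. Write $E=E_{X_{b,d}}$ and $E'=E_{X_{c,d}}$, and insert the identity
$$1=EE'+(1-E)(1-E')+(1-E)E'+E(1-E').$$
This splits the sum as $\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4$. We will use repeatedly that $X_b$ and $X_c$ have the same coordinates at the primes dividing $d$.

\smallskip\noindent\emph{The sum $\Sigma_1$.}
Let $I_d$ be the indicator that $\xi_{p,b}=1$ and $\xi_{p,b+1}=0$ for all $p\mid d$. Its mean is $\varphi(d)/d^2$. For $d\mid A$, the operator $EE'$ kills $I_{b,A}\chi_\mm$ if $\mm$ meets $X_c$, and otherwise sends it to $\varpi(A)d^2\varphi(d)^{-1}I_d\chi_\mm$. Hence
$$
\Sigma_1=\sum_\mm\sum_{b,d,t}\frac{\psi(d)\kappa(t)d^2}{\varphi(d)}
\sum_{A:\,d\mid A}\varpi(A)F(b,A,\mm)\sum_{A':\,d\mid A'}\varpi(A')G(b+dt,A',\mm).
$$
Fix $\mm$. For real $\beta$, put $f(A)=\sum_bF(b,A,\mm)\e(\beta b)$, and define $f'$ from $G$ in the same way. Let $p_1,\dots,p_K$ be independent random primes, each taking the value $p\in\cP$ with probability $1/(V(p-1))$. Regard $f$ as a symmetric function of them, equal to zero when two coincide. Then
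$$\sum_A\varpi(A)|f(A)|^2=\vartheta\pi_K\E|f|^2.$$
Let $f^\flat$ be the conditional expectation of $f$ given $p_1,\dots,p_J$. By Parseval's identity, the contribution of $\mm$ to $\Sigma_1$ is
$$
\Delta\vartheta\pi_K\int_0^1\E\big[\Phi f^\flat\overline{f'^\flat}\big]\,d\beta,\qquad
\Phi=\sum_t\kappa(t)\e(\beta tp_1\cdots p_J)\prod_{i\le J}\frac{\psi(p_i)}{(1-1/p_i)^2}.
$$
The function $\Phi$ is bounded. By (ii), its mean over any one variable is $O(L^{-10})$.

Take the Hoeffding decomposition $f=\sum_Sf_S$ over $S\subset\{1,\dots,K\}$. Here $f_S$ depends only on the $p_i$ with $i\in S$, and has mean zero in each of them. Then $f^\flat$ is the sum of the $f_S$ with $S\subset\{1,\dots,J\}$. If $|S|+|S'|<J$, some variable of $\Phi$ occurs in neither $f_S$ nor $f'_{S'}$. All such pairs therefore contribute $O(4^JL^{-10}\|f\|\|f'\|)$ to the expectation.

By symmetry and orthogonality, the part of $f^\flat$ with $|S|=j$ has norm at most $\sqrt{\gamma_j}\|f\|$. The ratios $\gamma_{j+1}/\gamma_j=(J-j)/(K-j)$ are decreasing and less than $1$. So $\gamma_j\gamma_{j'}\le\gamma_{J/2}^2$ whenever $j+j'\ge J$, and the remaining pairs contribute $O(J^2\gamma_{J/2}\|f\|\|f'\|)$. Integrating over $\beta$, summing over $\mm$ and applying Cauchy's inequality, we obtain
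$$\Sigma_1\ll\Delta(J^2\gamma_{J/2}+L^{-6})\ll\lambda.$$

\smallskip\noindent\emph{The sum $\Sigma_2$.}
We have
$$|\Sigma_2|\le\sum_{b,d,t}|\kappa(t)|\big(\|(1-E')F_{b,d}\|^2+\|(1-E)G_{c,d}\|^2\big),$$
and by symmetry it is enough to treat $F$. Apply \eqref{eq:touch}, whose last term is negligible. Fix $(b,A,\mm)$ and a coordinate $(p,r)$. This coordinate lies in $X_{c,d}$ only if $dt$ is nonzero modulo $p$ and lies in one of two given classes. For $t=t_0$, regularity leaves at most four divisors $d$ of $A$. Each $d$ allows at most two other values of $t$, and these have total weight $O(2^KL^{-10})$. At most $2N$ coordinates have to be considered, so $\Sigma_2\ll N\ll\lambda$.

\smallskip\noindent\emph{The sums $\Sigma_3$ and $\Sigma_4$.}
Again by symmetry we treat only $\Sigma_3$. Put $H_{c,d,t}=(1-E)E'F_{b,d}$, where $b=c-dt$. This function is independent of the coordinates in $X_{c,d}$, and vanishes unless $d\mid P_\xi(c)$. So we may replace $G_{c,d}$ by $G_c$ in $\Sigma_3$. Writing $\one_c$ for the indicator of $c\in\cV_\xi$, we get
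$$
\Sigma_3^2\le\sum_c\Big\|\one_c\sum_{d,t}\psi(d)\kappa(t)H_{c,d,t}\Big\|^2.
$$
Expand the square. Averaging over $X_{c,d}$ first shows that $\|\one_cH_{c,d,t}\|^2\ll\vartheta\pi_U\|F_{b,d}\|^2$. The diagonal terms therefore contribute $O(\Delta)$.

Now take $(d_1,t_1)\ne(d_2,t_2)$, and put
$$b_i=c-d_it_i,\qquad E_i=E_{X_{c,d_i}},\qquad Q_i=1-E_{X_{b_i}\setminus X_c}.$$
Then $H_{c,d_i,t_i}=Q_iE_iF_{b_i,d_i}$, because $E_i$ already averages over $X_{b_i,d_i}\cap X_c$. The $Q_i$ commute with $E_1$, $E_2$ and $\one_c$. We may thus interchange them:
$$
\langle\one_cH_{c,d_1,t_1},H_{c,d_2,t_2}\rangle=\langle\one_cE_1Q_2F_{b_1,d_1},\,E_2Q_1F_{b_2,d_2}\rangle.
$$
The product on the right vanishes unless both $d_1$ and $d_2$ divide $P_\xi(c)$, and its first factor $E_1Q_2F_{b_1,d_1}$ is independent of $X_{c,d_1}$. The same holds with the indices reversed. So the inner product is at most, in absolute value,
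$$
\frac{\gcd(d_1,d_2)}{d_2}\|Q_2F_{b_1,d_1}\|^2+\frac{\gcd(d_1,d_2)}{d_1}\|Q_1F_{b_2,d_2}\|^2.
$$
It suffices to sum the first of these terms, with weight $|\kappa(t_1)\kappa(t_2)|$. The difference $b_2-b_1=d_1t_1-d_2t_2$ is even and nonzero, so \eqref{eq:touch} applies. Its last term is negligible, since $\sum_{d_2}\gcd(d_1,d_2)/d_2\le2^Je^V$.

Fix $(b_1,A,\mm)$, a divisor $d_1$ of $A$, and a coordinate $(p,r)$. This coordinate lies in $X_{b_2}\setminus X_c$ only if $p\nmid d_2$ and $d_1t_1-d_2t_2$ lies in one of two classes modulo $p$. If $d_2\ne d_1$, take a prime factor of $d_2$ that does not divide $d_1$. Once the other variables are fixed, it is confined to two classes. By \eqref{eq:class}, the total weight of these terms is $O(2^Je^VL/y)$. If $d_2=d_1$, then one of $t_1,t_2$ differs from $t_0$, and it has at most two values when the other is given. The total weight is then $O(L^{-10})$. Summing over $d_1$ and the coordinates, we find that the off-diagonal terms contribute $O(2^KNL^{-10})=O(1)$. Hence $\Sigma_3\ll\sqrt\Delta\ll\lambda$.
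\end{proof}

\begin{lemma}\label{lem:arith}
The bound \eqref{eq:low} also holds under the arithmetic law.
\end{lemma}

\begin{proof}
We change the law one prime at a time, as in Lindeberg's method and the invariance principle of \cite{MOO}. Assume that $\|F\|=\|G\|=1$. Under the arithmetic law, the Hoeffding decomposition gives $F_b=\sum_SF_{b,S}$ over sets $S\subset\cP$ with $\#S\le N$. We write $F_{b,S}$ as a form that is linear in each block $(\xi_{p,r})_r$ with $p\in S$, and whose coefficients sum to zero over each index $r$. This defines $F_b$ for all configurations. If some blocks are given the independent law, the $F_{b,S}$ remain orthogonal and their norms do not increase. We treat $G$ in the same way.

Fix $p$, and condition on the other blocks. Then $F_b=\phi_0+\sum_r\phi(r)\xi_{p,r}$ with $\sum_r\phi(r)=0$. Put
$$\omega_p(F_b)=\frac{|\phi_0|}p+\frac1p\Big(\sum_r\phi(r)^2\Big)^{1/2},$$
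and abbreviate $\omega=\omega_p(F_b)$ and $\omega'=\omega_p(G_c)$. Let $\mathcal S$ be a set of at most four residues. We claim that for every pattern of values of $(\xi_{p,r})_{r\in\mathcal S}$, the means of $F_bG_c\one_{\text{pattern}}$ under the two laws for this block differ by $O(\omega\omega')$.

Note that $|\phi_0|+|\phi(r)|\le p\omega$. Under the independent law, $\sum_{r\notin\mathcal S}\phi(r)\xi_{p,r}$ has mean $O(\omega)$ and variance at most $p\omega^2$. A pattern with a single $1$ has probability $1/p$ under one law and $1/p+O(p^{-2})$ under the other, and the claim follows for it. A pattern with two or more has probability $0$ or $O(p^{-2})$, and contributes $O(\omega\omega')$. Finally, the unrestricted means of $F_bG_c$ differ by at most $\omega\omega'$, which settles the zero pattern.

The entry $R_\xi(b,c)$, where $c=b+dt$, depends on at most four coordinates of the block and is bounded by $|\kappa(t)|$. It vanishes identically unless, ignoring the prime $p$, both $P_\xi(b)$ and $P_\xi(c)$ are multiples of $d$ with at most $K$ prime factors. For given $b$, or given $c$, this leaves at most $2^K$ values of $d$. So changing the law of the block alters the sum in \eqref{eq:low} by
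$$\ll2^K\sum_b\E\big(\omega_p(F_b)^2+\omega_p(G_b)^2\big).$$
Now $\E\,\omega_p(F_b)^2\ll p^{-2}\|F_b\|^2+p^{-1}\sum_{S\ni p}\|F_{b,S}\|^2$, where the norms refer to the arithmetic law. The total change over all $p$ is therefore $O(2^KN/y)$, and the result follows from Lemma~\ref{lem:indep}.
\end{proof}

We finish with the trace method. Put $k=\lceil K\log z\rceil$ and $m=\lfloor N/2\rfloor$, and note that $k\ell^2=o(m)$. Under the arithmetic law, let $v_0$ be the unit vector at $0\in\Z$. Obtain $v_1,\dots,v_{2k}$ from it by applying $R_\xi$ and $R_\xi^*$ alternately. We first approximate $v_j$, for $j\ge1$, by a family of low degree.

The vector $v_j$ is a sum over walks $\ww$. A walk consists of regular $A_0,\dots,A_j\in\cD_K$ and of steps $\pm d_it_i$ with $d_i\mid\gcd(A_{i-1},A_i)$, the signs being prescribed. Let $b_0=0,b_1,\dots,b_j$ be its positions, let $c_\ww=\prod_i\psi(d_i)\kappa(t_i)$, and let $q_\ww$ be the least common multiple of the $A_i$. The walk contributes $c_\ww$ to the entry at $b_j$, provided that $P(n+b_i)=A_i$ and $P(n+b_i+1)=1$ for all $i$.

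The indicator of this condition is $I_\ww\one_{Y_\ww=0}$. Here $I_\ww$ records the conditions at the primes dividing $q_\ww$; it is zero or the indicator of one class modulo $q_\ww$. The variable $Y_\ww$ counts the other primes of $\cP$ that divide some $n+b_i$ or $n+b_i+1$. Replace $\one_{Y_\ww=0}$ by $\sum_{i<m}(-1)^i\binom{Y_\ww}i$, and call the resulting vector $\tilde v_j$. It has low degree, since $(j+1)K+m\le N$. By Bonferroni's inequalities, for every $n$,
$$
\|v_j-\tilde v_j\|_{\ell^2}\le\cE_j:=\sum_\ww|c_\ww|I_\ww\binom{Y_\ww}m\le3^{-m}\sum_\ww|c_\ww|I_\ww4^{Y_\ww}.
$$

A pair of walks lists $n_0=2(j+1)K$ primes. Separate these from the other primes of $\cP$, each of which is counted by $Y_\ww$ or $Y_{\ww'}$ with probability at most $4(j+1)/p$. This gives
$$
\E\,I_\ww I_{\ww'}4^{Y_\ww+Y_{\ww'}}\le\frac{16^{n_0}e^{60(j+1)V}}{\operatorname{lcm}(q_\ww,q_{\ww'})}.
$$
We choose the $n_0$ primes in turn, each being either new or a repetition, and find that
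$$
\sum_{\ww,\ww'}\frac{|c_\ww c_{\ww'}|}{\operatorname{lcm}(q_\ww,q_{\ww'})}\le O(2^K)^{2j}(n_0+V)^{n_0}\le\exp(O(k\ell^2)).
$$
Hence $\E\,\cE_j^2\le9^{-m}\exp(O(k\ell^2))\le e^{-2m}$.

The matrix $R_\xi$ always has norm $O(L^2)$, so $\|v_j\|\le L^{O(k)}$. We may therefore apply Lemma~\ref{lem:arith} to $\tilde v_j$ and $\tilde v_{j+1}$, with $\tilde v_0=v_0$, and obtain
$$\|v_{j+1}\|^2\le C\lambda\|v_j\|\|v_{j+1}\|+1$$
for some constant $C\ge1$. Thus $\|v_{j+1}\|\le C\lambda\|v_j\|+1$, and $\|v_{2k}\|\le(2C\lambda)^{2k}$.

Next we pass to the integers $n\in(x,2x]$. There are at most $\exp(O(k^2))=x^{o(1)}$ walks. For $i\le m$, the function $\binom{Y_\ww}i$ is a sum of at most $((4k+2)z)^m=x^{o(1)}$ indicators of residue classes. So $\|\tilde v_{2k}\|_{\ell^2}^2$ and $\cE_{2k}^2$ are linear combinations of such indicators, with coefficients whose absolute values sum to at most $x^{o(1)}$. Their averages over $(x,2x]$ thus differ by $o(1)$ from their means under the arithmetic law. By the triangle inequality,
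\begin{equation}\label{eq:trace}
\sum_{x<n\le2x}\|(R^*R)^k\one_{\{n\}}\|_2^2\le x(3C\lambda)^{4k}.
\end{equation}

Cut $(x,2x]$ into intervals $I$ of length $z^K$, the last possibly shorter. If $u$ is a unit vector supported on $I$, then the spectral theorem and Jensen's inequality give
$$
\|Ru\|_2^{4k}\le\langle u,(R^*R)^{2k}u\rangle\le\sum_{n\in I}\|(R^*R)^k\one_{\{n\}}\|_2^2.
$$
By \eqref{eq:trace}, at most $xe^{-4k}\le xz^{-4K}$ of the intervals support a unit vector $u$ with $\|Ru\|_2>3eC\lambda$. The values of $f'$ on these intervals contribute $O(2^Kxz^{-3K})$ to $\langle f,Rf'\rangle$. For the other intervals, the vectors $R(f'\one_I)$ have supports with bounded overlap. They contribute $O(\lambda\|f\|_2\|f'\|_2)$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:lower}.

\section{The proof of Theorem \ref{thm:cond}}

We return to the notation of Section 2. Only the lower bound needs proof, and we may assume that $\alpha<1/10$. Let $\mathcal N$ be the set of squarefree $n\le x^\alpha/12$ with exactly $k$ prime factors. The Sathe--Selberg theorem for squarefree numbers (see \cite[Chapter II.6]{Te}) and partial summation give
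$$\sum_{n\in\mathcal N}\frac1n\gg\frac{\ell^k}{k!}\asymp\frac{L^{1-\eta}}{\sqrt\ell}.$$
Consider the primes $p=6nr+1$ with $n\in\mathcal N$ and $r$ a prime in $(\sqrt x,x/(6n)]$. Such a $p$ determines $n$ and $r$. Let $\nu(p)$ be the number of divisors $a$ of $n$ for which $p+6ar=6(n+a)r+1$ is prime. If $\nu(p)>0$, then $p$ is symmetric. The hypothesis and \eqref{eq:k} give
$$
\sum_p\nu(p)\gg\frac x{L^3}\,2^k\sum_{n\in\mathcal N}\frac1n\gg\Xi:=\frac x{L^{1+\eta}\sqrt\ell}.
$$

For the second moment, take distinct divisors $a,a'$ of $n$. Write $n=c_0c_1c_2c_3$ with $a=c_2c_3$ and $a'=c_1c_3$, so that $c_1\ne c_2$. By \eqref{eq:brun} with $v=20$, the number of $r$ for which $p$, $p+6ar$ and $p+6a'r$ are all prime is
$$
\ll\frac x{nL^4}\,g(c_0)g(c_1)g(c_2)g(c_3)\,g(c_0c_1+1)g(c_0c_2+1)g(|c_1-c_2|).
$$
Let $\tau=\rho/4$. Since $\Omega(c_3)=k-\Omega(c_0c_1c_2)$, Lemma~\ref{lem:local} bounds the sum of $g(c_3)/c_3$ by $O(\tau^{\Omega(c_0c_1c_2)-k}L^\tau\ell^{-1/2})$. We then sum over $c_0,c_1,c_2$, separating the six remaining factors by H\"older's inequality and applying Lemma~\ref{lem:sing} to each. This gives a further factor $O(L^{3\tau})$. Hence
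$$
\sum_p\nu(p)(\nu(p)-1)\ll\frac x{L^4}\cdot\frac{4^k\rho^{-k}L^\rho}{\sqrt\ell}\ll\Xi.
$$
By Cauchy's inequality, $\nu(p)>0$ for $\gg\Xi$ primes $p\le x+1$, as required.

\section{Further problems}

The main open problem is to prove the lower bound in \eqref{conj} unconditionally. Our argument has two limitations. The walks in Section 4 have about $\log z$ steps, and each step involves primes as large as $z$, so $z$ must stay below $\exp(\sqrt{\log x})$. The larger prime factors of $n$ then add nothing to the degree of the graph. For the same reason we sift $n+1$ only up to $z$, so the primes remain a thin subset of the vertices. Can one at least reduce the exponent in Theorem~\ref{thm:lower} below $1$? This would give more symmetric primes than the twin primes are expected to supply.

Banks, Pollack and Pomerance also ask how many primes lie in a set of $m$ primes, any two of which form a symmetric pair. The eigenvalue method used here finds edges but not triangles. It would be interesting to have a comparable lower bound already for $m=3$.

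\end{document}
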